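\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Essential dimension and spanned flats: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Lund estimated the number of $k$-flats spanned by a finite subset of $\mathbb{R}^d$ or $\mathbb{C}^d$ in terms of essential dimension, and so answered Purdy's question of when there are more spanned $k$-flats than spanned $(k-1)$-flats.

We give a short proof of both results in full.
The upper bounds come from counting minimum weight bases.
The lower bound comes from a random transversal of $k+1$ greedily chosen subsets.
\end{abstract}

\section{Introduction}

Consider a set $P$ of $n$ points in $\mathbb{R}^d$ or $\mathbb{C}^d$.
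A $k$-dimensional affine subspace, or $k$-flat, is \emph{spanned} by $P$ if it is the affine hull of a subset of $P$.
Write $f_k$ for the number of such flats, with $f_{-1}=1$.
The subject of this paper is Purdy's problem of deciding when $f_k$ exceeds $f_{k-1}$.

De Bruijn and Erd\H{o}s \cite{dBE} proved that $f_1 \geq f_0$ for every set that is not collinear.
One dimension up there is a new obstruction, since points divided evenly between two skew lines span far fewer planes than lines.
Purdy \cite{Purdy} studied this case and conjectured a general answer \cite{EP}, to which Lund, Purdy, and Smith \cite{LPS} found counterexamples.

Lund \cite{Lund} identified the general obstruction.
Cover a point set by flats of positive dimension, making the sum of their dimensions as small as possible.
This sum is the \emph{essential dimension} of the set.
Let $K$ be the essential dimension of $P$, and let $g_i$ be the size of a largest subset of $P$ of essential dimension at most $i$.
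We give a new proof of the two main theorems of \cite{Lund}.

\begin{theorem}[Lund]\label{th:Purdy}
There are constants $c_k$, depending only on $k$, for which every $P$ has the following properties.
\begin{enumerate}
\item If $k \geq K$, then $f_k < f_{k-1}$ unless both numbers are zero.
\item If $n-g_k > c_k$, then $f_k > f_{k-1}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lund]\label{th:count}
If $k<K$ and $n-g_k$ is sufficiently large in terms of $k$, then\footnote{All implied constants depend at most on $k$. An empty product equals $1$.}
\begin{equation}\label{eq:small}
f_k = \Theta\left(\prod_{i=0}^{k}(n-g_i)\right).
\end{equation}
If $k \geq K$, then
\begin{equation}\label{eq:large}
f_k = O\left(\prod_{i=0}^{2(K-1)-k}(n-g_i)\right).
\end{equation}
\end{theorem}

When $n-g_k$ is large, (\ref{eq:small}) applies to both $k$ and $k-1$ and gives $f_k/f_{k-1} = \Omega(n-g_k)$.
Thus Theorem \ref{th:count} implies claim 2 of Theorem \ref{th:Purdy}.

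The only earlier proof of the full statements that we know is Lund's.
It consists of three inductions, for claim 1, the upper bound, and the lower bound.
Each must control how the essential dimension or the numbers $g_i$ change under projection.
Do \cite{Do} gave a different proof of (\ref{eq:small}) in the case $n-g_k = \Omega(n)$, and suggested that the general case could be recovered with more work.
Campbell, Geelen, and Kroeker \cite{CGK} derived the lower bound for $k=2$ from Do's theorem, and gave a direct counting argument for upper bounds.
They rely on \cite{Lund} for the general lower bound.
They also showed that the hypothesis on $n-g_k$ in (\ref{eq:small}) cannot be dropped.

The proof below never considers the essential dimension of a projected set.
Claim 1 becomes a double count, which gives the sharp inequality $f_k \leq \frac{k}{k+1}f_{k-1}$.
One further count gives both upper bounds.
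For the lower bound, we greedily choose subsets $Q_0,\ldots,Q_k$ of $P$ with $|Q_i| = \Omega(n-g_i)$, and take a random point from each.
With probability at least $1/2$, these points span a $k$-flat that contains $O(1)$ points of $P$.
So the product in (\ref{eq:small}) appears as a number of transversals.
The only results that we quote are Rado's theorem on independent transversals and the Szemer\'edi--Trotter theorem, which Lund's proof also requires.

\subsection{Organization of the paper}

After the preliminaries of Section \ref{sec:prelim}, we prove claim 1 of Theorem \ref{th:Purdy} in Section \ref{sec:claim1}, and the upper bounds of Theorem \ref{th:count} in Section \ref{sec:upper}.
Section \ref{sec:plane} puts the Szemer\'edi--Trotter theorem in the form needed for the lower bound, which is proved in Section \ref{sec:lower}.

\subsection{Acknowledgements}

Several ingredients are due to others.
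The count in Section \ref{sec:upper} is a shortened variant of the one in \cite[Section 6]{CGK}.
Lemma \ref{lem:lines} is the main estimate of Beck's argument \cite{Beck}, with weights, and Lemma \ref{lem:gap} extends it to flats.
Do \cite{Do} introduced the strategy of finding nondegenerate pieces of $P$ whose spans satisfy Hall-type inequalities, and then forming flats that meet each span in a hyperplane.
Bright, Ortiz, and Zakharov \cite{BOZ} developed this strategy for fractal measures.
We borrow their word ``irreducible'', and their Section 4 contains an induction analogous to that of Lemma \ref{lem:gap}.
Condition (\ref{eq:hall}) and the argument with tight sets are standard in the theory of Dilworth truncation; see Lov\'asz \cite{Lovasz}, whose work is linked to essential dimension in \cite{CGK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective geometry}

We work in the projective completion of the ambient space.
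A bar denotes the span, and $\dim \emptyset = -1$.
Any two flats satisfy
\begin{equation}\label{eq:dim}
\dim \overline{\Lambda,\Gamma} = \dim \Lambda + \dim \Gamma - \dim(\Lambda \cap \Gamma).
\end{equation}

The flats of dimension $\dim\Lambda+1$ through a flat $\Lambda$ are the points of a projective space, whose lines correspond to the flats of dimension $\dim\Lambda+2$ through $\Lambda$.
The \emph{projection} $\pi_\Lambda$ sends $x \notin \Lambda$ to the point $\overline{\Lambda,x}$ of this space.

A list of $r$ points is \emph{independent} if it spans an $(r-1)$-flat, and it is then a \emph{basis} of that flat.
We need the linear version of Hall's marriage theorem.

\begin{theorem}[Rado \cite{Rado}]\label{th:Rado}
Let $X_1,\ldots,X_r$ be finite sets of points.
Suppose that, for every $s$, the union of any $s$ of them spans a flat of dimension at least $s-1$.
Then there is an independent list $x_1,\ldots,x_r$ with $x_i \in X_i$.
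\end{theorem}

\subsection{Context and notation}

Both theorems are trivial for $n \leq 1$, so assume that $n \geq 2$.
Put $h_i = n-g_i$.
Then $n = h_0 \geq h_1 \geq \cdots$, and $h_i \geq 1$ exactly when $i<K$.

For each $i$, fix a family $\G_i$ of flats of positive dimension that has total dimension at most $i$ and covers $g_i$ points of $P$.
We may take these flats to be spanned by $P$: replace $\Gamma$ by $\overline{\Gamma \cap P}$ or, if $|\Gamma \cap P| \leq 1$, by a spanned line containing $\Gamma \cap P$.
(This also shows that passing to projective space does not change $g_i$.)
We may further take the flats of $\G_i$ to be disjoint, since by (\ref{eq:dim}) two flats that meet can be replaced by their span.

Give the points of $P$ the weights $1,2,4,\ldots,2^{n-1}$, so that distinct subsets have distinct total weights.
Each flat $\Gamma$ spanned by $P$ has a unique lightest basis $S_\Gamma \subseteq P$.
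Call the sets $S_\Gamma$ \emph{canonical}.
Thus $f_k$ is the number of canonical sets of size $k+1$.
We use a standard property of lightest bases.

\begin{lemma}\label{lem:canonical}
Every subset of a canonical set $B$ is canonical.
Consequently, for each flat $\Gamma$ spanned by $P$, either $|B \cap \Gamma| \leq \dim \Gamma$ or $B \cap \Gamma = S_\Gamma$.
\end{lemma}

\begin{proof}
If $A \subseteq B$ and $A'$ were a lighter basis of $\overline{A}$, then $(B \setminus A) \cup A'$ would be a lighter basis of $\overline{B}$.
If $|B \cap \Gamma| > \dim \Gamma$, then the canonical set $B \cap \Gamma$ spans $\Gamma$, so it equals $S_\Gamma$.
\end{proof}

\section{Claim 1 of Theorem \ref{th:Purdy}}\label{sec:claim1}

The claim follows from the next inequality, which holds with equality for $2k$ independent points.

\begin{lemma}
If $k \geq K$, then $f_k \leq \frac{k}{k+1} f_{k-1}$.
\end{lemma}

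\begin{proof}
The flats of $\G_K$ partition $P$.
For each $\Gamma \in \G_K$, fix a two-point set $T_\Gamma \subseteq S_\Gamma$.
Define the \emph{type} of a canonical set $B$ to be the family of those $\Gamma \in \G_K$ for which
\[ (B \cap \Gamma) \setminus T_\Gamma = S_\Gamma \setminus T_\Gamma. \]
Fix $\A \subseteq \G_K$, and let $N_r$ be the number of canonical sets of size $r$ and type $\A$.
Put $a = |\A| \leq k$ and $T = \bigcup_{\Gamma \in \A} T_\Gamma$, so that $|T| = 2a$.

Let $B$ have type $\A$.
Then $B \setminus T$ has $\dim\Gamma - 1$ points on each $\Gamma \in \A$.
By Lemma \ref{lem:canonical}, it has at most $\dim \Gamma$ points on every other $\Gamma \in \G_K$.
Hence $|B \setminus T| \leq k-a$.
It follows that $B$ contains at least $a+1$ points of $T$ if $|B| = k+1$, and omits at most $a$ points of $T$ if $|B| = k$.

Deleting a point of $T$ from $B$ leaves a canonical set of the same type.
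Counting these deletions in two ways gives $(a+1)N_{k+1} \leq aN_k$.
So $N_{k+1} \leq \frac{k}{k+1}N_k$, and we sum over $\A$.
\end{proof}

\section{Upper bound of Theorem \ref{th:count}}\label{sec:upper}

The following statement contains both (\ref{eq:large}) and the upper bound in (\ref{eq:small}).

\begin{theorem}
Let $m = k$ if $k<K$, and $m = 2(K-1)-k$ if $k \geq K$.
Then $f_k = O\left(\prod_{i=0}^m h_i\right)$.
\end{theorem}

\begin{proof}
Let $S$ be the union of the sets $S_\Gamma$ over $\Gamma \in \G_0 \cup \cdots \cup \G_k$, so that $|S| \leq k(k+1)$.
Consider a canonical set $B$ of size $k+1$, and put $t = |B \setminus S|$.
By Lemma \ref{lem:canonical}, $B \setminus S$ has at most $\dim \Gamma$ points on each of these flats $\Gamma$.
So $\G_i$ covers at most $i$ points of $B \setminus S$, for each $i \leq k$.

For $i = t-1, \ldots, 0$ in turn, we can therefore remove from the $i+1$ remaining points of $B \setminus S$ one that $\G_i$ does not cover.
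There are only $h_i$ such points in $P$.
Hence at most $2^{|S|} h_0 \cdots h_{t-1}$ sets $B$ have a given value of $t$.

Since $h_i \geq 1$ for $i \leq m$, it remains to check that $t \leq m+1$.
This is clear if $k<K$.
If $k \geq K$, let $a$ be the number of flats $\Gamma \in \G_K$ with $B \cap \Gamma = S_\Gamma$.
Lemma \ref{lem:canonical} gives $k+1 \leq K+a$.
These $a$ flats contain no point of $B \setminus S$, and the other flats of $\G_K$ have total dimension at most $K-a$.
So $t \leq K-a \leq 2K-k-1 = m+1$.
\end{proof}

\section{Known results in the plane}\label{sec:plane}

The choice of field enters the proof only through the following theorem.
It is due to Szemer\'edi and Trotter \cite{ST} in the real plane, and to T\'oth \cite{Toth} and Zahl \cite{Zahl} in the complex plane.
A generic projection extends it to any dimension.

\begin{theorem}[Szemer\'edi--Trotter]\label{th:ST}
Between $M$ points and $N$ lines in a real or complex projective space there are $O(M^{2/3}N^{2/3} + M + N)$ incidences.
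\end{theorem}

Beck's observation is that few pairs of points lie on lines of intermediate size.
We need this for weighted points.
All measures below have finite support.

\begin{lemma}\label{lem:lines}
Let $\lambda$ be a measure of total mass at most $1$ that gives each point mass at most $\sigma$, where $\sigma>0$.
If $t$ exceeds a suitable absolute constant, then the sum of $\lambda(\ell)^2$ over all lines $\ell$ with $t\sigma \leq \lambda(\ell) \leq 1/t$ is $O(1/t)$.
\end{lemma}

\begin{proof}
We may assume that $\sigma \leq 1$.
Let $s \geq t\sigma$, and let $L$ be the finite set of lines of mass at least $s$.
The sum $\sum_{\ell \in L} \lambda(\ell)$ does not decrease if we replace $\lambda$ by a mass $\sigma$ at each of the $\lceil 1/\sigma \rceil$ points that lie on the most lines of $L$.
So Theorem \ref{th:ST} gives
\[ s|L| = O\left(\sigma^{1/3}|L|^{2/3} + 1 + \sigma|L|\right). \]
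As $t$ is large, the last term can be absorbed on the left, and $|L| = O(\sigma/s^3 + 1/s)$.
The lines with mass in $[s,2s)$ therefore contribute $O(\sigma/s + s)$ to the sum of squares.
Now add over $s = t\sigma, 2t\sigma, 4t\sigma, \ldots$ up to $1/t$.
\end{proof}

\section{Lower bound of Theorem \ref{th:count}}\label{sec:lower}

We prepare for the lower bound with two lemmas.
The first says that a random flat, like a random line, rarely has intermediate mass.
It needs no nondegeneracy hypothesis.

\begin{lemma}\label{lem:gap}
Let $r \geq 1$ and $\delta > 0$, and let $C$ be sufficiently large in terms of $r$ and $\delta$ alone.
Let $\mu$ be a probability measure that gives each point mass at most $\tau$, and let $F$ be the span of $r$ points drawn independently from $\mu$.
Then
\[ \Pr\left[\, C\tau < \mu(F) < 1/C \,\right] \leq \delta. \]
\end{lemma}

\begin{proof}
We use induction on $r$; for $r=1$, any $C \geq 1$ works.
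Let $r \geq 2$, and let $D \geq 1$ work for $r-1$ and $\delta/3$.
Put $\sigma = D\tau$, and take $C \geq (t^2+1)D$, where $t$ is large in terms of $\delta$.

Write $F = \overline{\Lambda,x,y}$, where $\Lambda$ is the span of the first $r-2$ points, and suppose that $C\tau < \mu(F) < 1/C$.
Then $\overline{\Lambda,x}$ and $\overline{\Lambda,y}$ have mass less than $1/D$.
After discarding events of total probability at most $2\delta/3$, we may assume that both have mass at most $\sigma$.
In particular, neither equals $F$.
So $x,y \notin \Lambda$, and the points $x' = \pi_\Lambda(x)$ and $y' = \pi_\Lambda(y)$ are distinct.

Condition on $\Lambda$.
Let $\nu$ be the image under $\pi_\Lambda$ of the part of $\mu$ outside $\Lambda$, and let $\lambda$ be the restriction of $\nu$ to the points of mass at most $\sigma$.
Both $x'$ and $y'$ are such points, and the line $\ell$ through them satisfies
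\begin{equation}\label{eq:bad}
\lambda(\ell) \leq 1/t \qquad \text{and} \qquad \nu(\ell \setminus \{x'\}) > t^2\sigma,
\end{equation}
because $\lambda(\ell) \leq \mu(F)$ and $\nu(\ell \setminus \{x'\}) = \mu(F) - \mu(\overline{\Lambda,x})$.
The remaining probability is thus at most the $\lambda \times \lambda$ measure of the pairs $x' \neq y'$ that satisfy (\ref{eq:bad}).

The pairs with $\lambda(\ell) \geq t\sigma$ contribute $O(1/t)$, by Lemma \ref{lem:lines}.
For each $x'$, at most $1/(t^2\sigma)$ lines through $x'$ satisfy (\ref{eq:bad}), since the sets $\ell \setminus \{x'\}$ are disjoint.
So the pairs with $\lambda(\ell) < t\sigma$ contribute at most $t\sigma/(t^2\sigma) = 1/t$.
For large $t$, the two contributions total at most $\delta/3$.
\end{proof}

The second lemma supplies the sets from which we will sample.
Fix $k$ and $0 < \eps < 1$.
Call a set $Q$ of at least two points \emph{irreducible} if every flat of dimension at most $k$ contains either all of $Q$ or at most $\eps|Q|$ of its points.

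Given subsets $Q_0, Q_1, \ldots$ of $P$, which may overlap or coincide, write $V_I$ for the span of $\bigcup_{i \in I} Q_i$.
Call a nonempty index set $I$ \emph{tight} if $\dim V_I = |I|$, and put
\[ R_j = P \setminus \bigcup \left\{ V_I : I \subseteq \{0,\ldots,j-1\} \text{ is tight} \right\}. \]
Note that $R_j$ depends only on $Q_0,\ldots,Q_{j-1}$, and that $P = R_0 \supseteq R_1 \supseteq \cdots$.

\begin{lemma}\label{lem:select}
If $h_k \geq \eps^{-k-1}$, then there are irreducible sets $Q_0,\ldots,Q_k \subseteq P$ such that $|Q_j| \geq \eps^k|R_j| \geq \eps^k h_j$ for each $j$, and
\begin{equation}\label{eq:hall}
\dim V_I \geq |I| \qquad \text{for every nonempty index set } I.
\end{equation}
\end{lemma}

\begin{proof}
Let $0 \leq j \leq k$, and suppose that $Q_0,\ldots,Q_{j-1}$ have been chosen.
If two tight sets $I,J$ intersect, then (\ref{eq:dim}) and (\ref{eq:hall}) give
\[ \dim V_{I \cup J} \leq |I| + |J| - \dim V_{I \cap J} \leq |I \cup J|, \]
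so $I \cup J$ is tight.
Hence the maximal tight subsets of $\{0,\ldots,j-1\}$ are disjoint, and their flats $V_I$ have positive dimensions that sum to at most $j$.
Therefore $|R_j| \geq h_j \geq \eps^{-k-1}$.

Start with $Q = R_j$.
While some flat of dimension at most $k$ contains more than $\eps|Q|$ points of $Q$ but not all of them, replace $Q$ by its intersection with that flat.
After $s \geq 1$ steps, $\dim \overline{Q} \leq k+1-s$ and $|Q| > \eps^s|R_j|$.
There are at most $k$ steps, since $k+1$ steps would leave more than one point in a $0$-flat.
We end with an irreducible set $Q_j \subseteq R_j$ of size at least $\eps^k|R_j| > 1$.

It remains to check (\ref{eq:hall}) for $I \cup \{j\}$, where $I \subseteq \{0,\ldots,j-1\}$.
If $I$ is empty, it holds because $|Q_j| \geq 2$.
If $I$ is tight, it holds because $Q_j$ is disjoint from $V_I$.
Otherwise, we already have $\dim V_I \geq |I|+1$.
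\end{proof}

We can now finish the proof of Theorem \ref{th:count}.
As in \cite{Lund}, the flats that we find each contain a bounded number of points.

\begin{theorem}
If $h_k$ is sufficiently large in terms of $k$, then $P$ spans $\Omega(h_0 \cdots h_k)$ flats of dimension $k$ that each contain $O(1)$ points of $P$.
\end{theorem}

\begin{proof}
We choose three constants, depending only on $k$, in the following order.
Take $\delta$ small, then $C \geq 1$ as in Lemma \ref{lem:gap} for all $r \leq k+1$, and then $\eps = \delta/C$.
Assume that $h_k \geq \eps^{-k-1}$, and take $Q_0,\ldots,Q_k$ from Lemma \ref{lem:select}.
Choose $p_i \in Q_i$ uniformly at random, independently for each $i$, and put $F_j = \overline{p_0,\ldots,p_j}$.

We first show that, for every fixed point $z$,
\begin{equation}\label{eq:avoid}
\Pr\left[\, \text{the list } p_0,\ldots,p_k,z \text{ is not independent} \,\right] \leq (k+1)\eps.
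\end{equation}
By (\ref{eq:hall}), Theorem \ref{th:Rado} applies to $Q_0,\ldots,Q_k,\{z\}$, and gives an independent list $q_0,\ldots,q_k,z$ with $q_i \in Q_i$.
Replace $q_i$ by $p_i$ for $i = 0,\ldots,k$ in turn.
If the list is independent just before step $i$, then its other entries span a $k$-flat that misses $q_i$.
Since $Q_i$ is irreducible, $p_i$ falls in this flat with probability at most $\eps$.
Otherwise the list stays independent, which proves (\ref{eq:avoid}).

Next, we show that the following both hold with probability $1-O(\delta)$, where the implied constant does not depend on $\delta$:
\begin{enumerate}
\item[(a)] $\dim F_k = k$, and $F_k$ contains none of the sets $Q_0,\ldots,Q_k$;
\item[(b)] $|F_j \cap R_j| \leq (k+2)C\eps^{-k}$ for each $j \leq k$.
\end{enumerate}
For (a), apply (\ref{eq:avoid}) to one point $z$ from each $Q_i$.
For (b), fix $j$, and let $\mu$ be the average of the uniform probability measures on the $j+2$ sets $Q_0,\ldots,Q_j,R_j$.
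Each of these sets has at least $\eps^k|R_j|$ points, so $\mu$ gives each point mass at most $\tau = \eps^{-k}/|R_j|$.
By (\ref{eq:avoid}), the expectation of $\mu(F_j)$ is at most $(k+1)\eps$, and Markov's inequality gives
\[ \Pr\left[\, \mu(F_j) \geq 1/C \,\right] \leq (k+1)\delta. \]
The distribution of each of $p_0,\ldots,p_j$ is bounded pointwise by $(k+2)\mu$, so Lemma \ref{lem:gap} gives
\[ \Pr\left[\, C\tau < \mu(F_j) < 1/C \,\right] \leq (k+2)^{k+1}\delta. \]
Outside these two events, $\mu(F_j) \leq C\tau$.
This yields the bound in (b), because $|F_j \cap R_j| \leq (k+2)|R_j|\,\mu(F_j)$.

As $\delta$ is small, at least half of all choices of $(p_0,\ldots,p_k)$ satisfy (a) and (b).
We claim that for each such choice,
\begin{equation}\label{eq:cover}
F_k \cap P \subseteq \bigcup_{j=0}^k (F_j \cap R_j).
\end{equation}
Let $q \in F_k \cap P$, and let $j \leq k$ be the largest index with $q \in R_j$.
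If $j = k$, there is nothing to prove.
Otherwise $q \in V_I$ for some tight $I \subseteq \{0,\ldots,j\}$.
By (a), the $|I|$ points $p_i$ with $i \in I$ span a hyperplane of $V_I$, and $F_k$ does not contain $V_I$.
So $F_k \cap V_I$ equals this hyperplane, which lies in $F_j$.
Thus $q \in F_j \cap R_j$, as claimed.

By (b) and (\ref{eq:cover}), the $k$-flat $F_k$ contains at most $c = (k+1)(k+2)C\eps^{-k}$ points of $P$.
It therefore arises from at most $c^{k+1}$ choices of $(p_0,\ldots,p_k)$.
The number of distinct flats obtained is at least
\[ \frac{1}{2c^{k+1}} \prod_{j=0}^k |Q_j| \;\geq\; \frac{\eps^{k(k+1)}}{2c^{k+1}} \prod_{j=0}^k h_j. \qedhere \]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beck}
J.~Beck.
On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry.
\emph{Combinatorica}, 3:281--297, 1983.

\bibitem{BOZ}
P.~Bright, A.~Ortiz, and D.~Zakharov.
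A continuum Beck-type theorem for hyperplanes.
arXiv:2510.10907.

\bibitem{dBE}
N.~G. de~Bruijn and P.~Erd\H{o}s.
On a combinatorial problem.
\emph{Indag. Math.}, 10:421--423, 1948.

\bibitem{CGK}
R.~Campbell, J.~Geelen, and M.~E. Kroeker.
Average plane-size in complex-representable matroids.
arXiv:2310.02826.

\bibitem{Do}
T.~Do.
Extending Erd\H{o}s--Beck's theorem to higher dimensions.
arXiv:1607.00048.

\bibitem{EP}
P.~Erd\H{o}s and G.~Purdy.
Extremal problems in combinatorial geometry.
In \emph{Handbook of Combinatorics}, volume~1, pages 809--874. Elsevier, 1995.

\bibitem{Lovasz}
L.~Lov\'asz.
Flats in matroids and geometric graphs.
In \emph{Combinatorial Surveys}, pages 45--86. Academic Press, 1977.

\bibitem{Lund}
B.~Lund.
Essential dimension and the flats spanned by a point set.
\emph{Combinatorica}, 38:1149--1174, 2018. arXiv:1602.08002.

\bibitem{LPS}
B.~Lund, G.~Purdy, and J.~Smith.
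A bichromatic incidence bound and an application.
\emph{Discrete Comput. Geom.}, 46:611--625, 2011.

\bibitem{Purdy}
G.~Purdy.
Two results about points, lines and planes.
\emph{Discrete Math.}, 60:215--218, 1986.

\bibitem{Rado}
R.~Rado.
A theorem on independence relations.
\emph{Quart. J. Math. Oxford}, 13:83--89, 1942.

\bibitem{ST}
E.~Szemer\'edi and W.~T. Trotter.
Extremal problems in discrete geometry.
\emph{Combinatorica}, 3:381--392, 1983.

\bibitem{Toth}
C.~D. T\'oth.
The Szemer\'edi--Trotter theorem in the complex plane.
\emph{Combinatorica}, 35:95--126, 2015.

\bibitem{Zahl}
J.~Zahl.
A Szemer\'edi--Trotter type theorem in $\mathbb{R}^4$.
\emph{Discrete Comput. Geom.}, 54:513--572, 2015.

\end{thebibliography}

\end{document}
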